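\documentclass[12pt,a4paper]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Gr}{\operatorname{Gr}}
\begin{document}
\begin{titlepage}
~\vskip 3truecm
\begin{center}
\Large\bf Convergence of classical conformal blocks\\ in the whole unit disk
\end{center}
\vskip 1.2truecm
\centerline{Claude. Autonomous unpublished manuscript}
\vskip 1.2truecm
\begin{abstract}
We prove that the expansion of the four point classical conformal block
in the elliptic nome converges in the whole unit disk when the external
classical dimensions lie in $[3/16,1/4]$ and the internal one is at least
$3/16$. The series in the modulus then has radius exactly $1$, apart from
one trivial case. The lower threshold $3/16$ for the external dimensions,
i.e.\ $\Delta=c/32$, is sharp for the nome expansion. For all complex
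non resonant parameters we give a closed lower bound on the radius, and we
show that near the first resonance the radius does tend to zero. The
monodromy problem which defines the block has infinitely many solutions
for every value of the modulus.
\end{abstract}
\end{titlepage}

\section{Introduction}

Classical conformal blocks govern the Virasoro blocks when the central
charge and all the dimensions grow together \cite{ZZ}. For four points
they are determined by the accessory parameter $C(x)$ of a Heun equation,
one of whose composite monodromies has a prescribed trace \cite{LLNZ}. One
computes $C$ as a series in the modulus $x$ or in the elliptic nome $q$
\cite{AlZ}, and it is important to know where these series can be used.

Menotti \cite{M} proved that for elliptic monodromies the series in $x$ has
a non zero radius, and obtained the lower bound $0.0175$ in an example. He
left open whether the trace condition has a solution for every $x$, whether
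the solution is unique, and whether the radius is $1$. On the torus,
Desiraju, Ghosal and Prokhorov \cite{DGP} obtain a positive radius in $q$,
and state a radius larger than $1/2$ for the weights considered below.
Takemura proved local convergence for related eigenvalue problems by
Kato--Rellich theory and located branch points numerically \cite{T}.
Convergence results at finite central charge, such as \cite{LF}, do not
control the zeros of the block and so do not pass to its logarithm.

Let $\delta_j=(1-\lambda_j^2)/4$, $j=0,x,1,\infty$, be the external
classical dimensions and $\delta_\nu=(1-\lambda_\nu^2)/4$ the internal one.
Let $R_x$ and $R_q$ be the convergence radii of $C$ in $x$ and in $q$. We
prove the following.

\medskip\noindent
{\bf (I)} {\it If $3/16\le\delta_j\le1/4$ for all $j$ and
$\delta_\nu\ge3/16$, then $C$ is holomorphic in the whole disk $|q|<1$.
Hence it is holomorphic in the $x$ plane cut along $[1,\infty)$, and it
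continues along every path which avoids $0$ and $1$. Moreover $R_x=1$,
except when all $\delta_j=3/16$ and $\delta_\nu=1/4$, in which case
$C=x/4-1/8$.}

\medskip\noindent
{\bf (II)} {\it For every $\delta_\nu>0$ there is $\eta>0$ such that
$R_q<1$ whenever the four $\delta_j$ have a common value in
$(3/16-\eta,3/16)$. Furthermore, for fixed $\delta_x\ne\delta_0$,
$\delta_\infty\ne\delta_1$ and $\delta_\nu\to0$, $R_x$ is the modulus of a
square root branch point}
\begin{equation}\label{xstar}
x_*=\frac{\delta_\nu^2}{(\delta_x-\delta_0)(\delta_\infty-\delta_1)}
\big(1+O(\delta_\nu)\big).
\end{equation}

\medskip\noindent
{\bf (III)} {\it For all complex parameters and all $x\neq0,1$ the trace
condition has infinitely many solutions. Along paths avoiding $0,1$ they
stay finite and have only algebraic branch points. If
$m=\min_{n\in\mathbb Z,\,n\ne0}|n(n+\lambda_\nu)|$ is not zero and
$G=\sum_j|\lambda_j^2-1/4|$, then}
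\begin{equation}\label{bound}
R_q\ge\frac{m^2}{4(G+m)^2},\qquad R_x\ge\frac{4m^2}{(G+m)^2+4m^2}.
\end{equation}

\medskip
The main result is (I). It covers every real Liouville momentum in the
internal channel, and it contains the analogous statement for the Lam\'e
accessory parameter, with radius $1$. The value $3/16$ corresponds to
$\Delta=c/32$, where Kusuki \cite{K} found a transition in the growth of the
coefficients of large $c$ blocks. The existence of many solutions near
$x=0$ was noticed in \cite{FK}, and the resummation of poles in
$\lambda_\nu$ into cuts was studied in \cite{BG}.

The proof of (I) uses three dimensional hyperbolic geometry. Its strategy,
a continuity argument followed by a degree count, is that of McMullen's
theorem on complex earthquakes \cite{McM}; see also \cite{KS}. For
punctures ($\lambda_j=0$) and $\delta_\nu\ge1/4$, the holomorphy in (I) is in
essence a translation of that theorem and of the Maskit embedding
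\cite{Kra}. For general $\lambda_j$ the monodromy group is not discrete, and
we replace Kleinian groups by cone manifolds, in the spirit of
\cite{Ko,BLP,LS}.

The paper is arranged as follows. Section \ref{limit} states the monodromy
problem and turns it into a Floquet problem. Section \ref{floquet} proves
(III). Section \ref{geometric} proves the holomorphy in (I). Section
\ref{singular} treats the singularities, completing (I) and proving (II).
Section \ref{conclusion} lists some open problems. Two technical points are
deferred to the appendices.

\section{The classical limit}\label{limit}

Consider $y''+Qy=0$ with
\begin{equation}\label{heun}
Q=\frac{\delta_0}{z^2}+\frac{\delta_x}{(z-x)^2}+\frac{\delta_1}{(z-1)^2}
+\frac{\delta_\infty-\delta_0-\delta_x-\delta_1}{z(z-1)}
-\frac{C}{z(z-x)(z-1)} .
\end{equation}
Let $\gamma$ be a simple loop enclosing $0$ and $x$. The trace condition is
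\begin{equation}\label{trace}
\tr M_\gamma=-2\cos\pi\lambda_\nu .
\end{equation}
As in \cite{LLNZ,M}, $C(x)$ is the solution with
$C(0)=\delta_\nu-\delta_0-\delta_x$, and the classical block $f$ is given by
$x(1-x)f'=C$. We take this as the definition of $f$.

Put $q=e^{i\pi\tau}$ and $x=\theta_2^4(q)/\theta_3^4(q)=16q+O(q^2)$. The
points of $0<|q|<1$ correspond one to one to the pairs formed by a value
$x\neq0,1$ and an isotopy class of simple loops $\gamma$ separating $0,x$
from $1,\infty$. Since $q\,df/dq=\theta_3^4C$, the function $f-C(0)\log q$
has the same radius in $q$ as $C$.

We use the Darboux substitution $z=x\,{\rm sn}^2(\theta_3^2u)$,
$y=(dz/du)^{1/2}\psi$. With $w=e^{2iu}$ it gives (Appendix 1)
\begin{equation}\label{hill}
-\psi''+V\psi=E\psi,\qquad V=\sum_{n\ge1}(V_nw^n+V_{-n}w^{-n}),
\qquad |q|<|w|<1,
\end{equation}
\begin{equation}\label{Vn}
V_n=-\frac{4n(a_n+q^nb_n)}{1-q^{2n}},\qquad
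V_{-n}=-\frac{4nq^n(b_n+q^na_n)}{1-q^{2n}} .
\end{equation}
Here $g_j=\lambda_j^2-1/4$, $a_n=g_0+(-1)^ng_x$,
$b_n=g_\infty+(-1)^ng_1$, and
\begin{equation}\label{EC}
E=\theta_3^4\big[1-4(C+\delta_0+\delta_x)+x(1+4\delta_x-4\delta_\infty)\big]
-8\sum_jg_j\sum_{n\ge1}\frac{nq^n}{1-q^{2n}} .
\end{equation}
As $\theta_3$ has no zeros in the unit disk, $E$ and $C$ have the same
singularities there.

The path $u\to u+\pi$ projects onto $\gamma$, and $(dz/du)^{1/2}$ changes sign
along it. Let $F(q,E)$ be the trace of the monodromy of (\ref{hill}) along
this path, minus $2\cos\pi\lambda_\nu$. Then (\ref{trace}) is the equation
$F=0$. The function $F$ is holomorphic for $|q|<1$ and all $E$, and we call
$\Sigma$ its zero set. At $q=0$ the point $w=0$ is a regular singularity, so
\begin{equation}\label{F0}
F(0,E)=2\cos\pi\sqrt E-2\cos\pi\lambda_\nu ,
\end{equation}
with zeros $(\lambda_\nu+2n)^2$, $n\in\mathbb Z$. The zero $\lambda_\nu^2$ is
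simple unless $\lambda_\nu$ is a non zero integer. We call the solution $E(q)$
issuing from it the principal one. It corresponds to $C(x)$.

\section{The Floquet approach}\label{floquet}

If $F(q,E)=0$, eq.(\ref{hill}) has a solution
$\psi=e^{i\lambda_\nu u}\sum c_nw^n$, and
\begin{equation}\label{matrix}
\big((\lambda_\nu+2n)^2-E\big)c_n+\sum_{l\ne n}V_{n-l}c_l=0 .
\end{equation}
Let $|q|\le r<1$. On the circle $|w|=r^{1/2}$, eq.(\ref{Vn}) gives
\begin{equation}\label{kappa}
|V|\le\kappa(r)=4G\sum_{n\ge1}\frac{n\,r^{n/2}}{1-r^n}.
\end{equation}
In the $L^2$ space of this circle, (\ref{matrix}) is the eigenvalue equation
of a normal operator perturbed by an operator of norm at most $\kappa(r)$.
Hence every zero of $F(q,\cdot)$ lies within $\kappa(r)$ of one of the points
$(\lambda_\nu+2n)^2$.

The moduli of these points leave arbitrarily large gaps. So there are
arbitrarily large circles $|E|=R$ on which $F\neq0$ for all $|q|\le r$. The
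zeros inside such a circle are the roots of a monic polynomial in $E$ whose
coefficients are holomorphic in $|q|<r$. By (\ref{F0}) its degree tends to
infinity with $R$. Thus there are infinitely many solutions for every $q$,
none escapes to infinity, and each irreducible component of
$\Sigma\cap\{|q|<r\}$ is a finite branched covering of the disk $|q|<r$. This
is the first part of (III).

The points $(\lambda_\nu+2n)^2$, $n\ne0$, are at distance at least $4m$ from
$\lambda_\nu^2$. If $\kappa(r)<2m$, the circle $|E-\lambda_\nu^2|=2m$ is free
of zeros and encloses exactly one, which is therefore holomorphic in $|q|<r$.
For $s=r^{1/2}<1/2$ we have
\begin{equation}
\kappa(r)\le\frac{4Gs}{(1-s)^2(1-s^2)}\le\frac{4Gs}{1-2s},
\end{equation}
so it suffices that $s<m/(2G+2m)$. This is the first bound in (\ref{bound}).

The function $q(x)$ is univalent in the cut plane, which is the image of
$|\varrho|<1$ under $x=4\varrho/(1+\varrho)^2$. Koebe's growth theorem gives,
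for $|x|<1$,
\begin{equation}
|q|\le\frac{|\varrho|}{4(1-|\varrho|)^2}\le\frac{|x|}{16(1-|x|)},
\end{equation}
and the second bound follows. For instance, $\lambda_\nu=1/2$ gives
$R_x\ge4/53>0.075$ for all external $\lambda_j$ in $[0,1]$. In the example of
\cite{M}, where all $\lambda$'s equal $1/2$, we have $V=0$ and
$E=\lambda_\nu^2$.

\section{The geometric approach}\label{geometric}

We now prove that the principal solution is holomorphic in $|q|<1$ under the
hypotheses of (I). Until the last paragraph we assume $0<\lambda_j<1/2$ and
one of the following:
\begin{itemize}
\item elliptic case: $0<\lambda_\nu<1/2$, with
$\lambda_0+\lambda_x+\lambda_\nu\ne1$ and
$\lambda_1+\lambda_\infty+\lambda_\nu\ne1$;
\item hyperbolic case: $\lambda_\nu=i\ell/2\pi$ with $\ell>0$.
\end{itemize}
We shall define a geometric property of the points of
$\Sigma^\times=\Sigma\cap\{q\ne0\}$. It propagates along paths, and near $q=0$
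only the principal solution can have it. So the principal solution cannot be
continued into any other.

\bigskip\noindent{\it Projective structures and their ends.}
The ratio $\zeta$ of two solutions of (\ref{heun}) defines a projective
structure $Z$ on the sphere $S$ with four marked points. Near each of them a
suitable $\zeta$ is the $\lambda_j$-th power of a local coordinate. Conversely,
every such structure, together with a loop $\gamma$, determines a pair $(q,E)$.
Let $\Gamma$ be the fundamental group of the punctured sphere and
$\rho:\Gamma\to PSL(2,\mathbb C)$ the holonomy. Let $\Gamma_L,\Gamma_R$ be the
groups of the two sides of $\gamma$, containing $0,x$ and $1,\infty$
respectively.

Let $h=e^{2\phi}|du|^2$ be a conformal metric on $S$, smooth away from the
marked points and a constant multiple of $|d\zeta|^2$ near them. Epstein's
construction \cite{Ep} gives on $S\times[0,\infty)$ the hyperbolic metric
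\begin{equation}\label{end}
ds^2+\tfrac14\,h\big((e^s+e^{-s}B)\,\cdot\,,(e^s+e^{-s}B)\,\cdot\,\big).
\end{equation}
The symmetric operator $B$ has eigenvalues
\begin{equation}\label{beta}
\beta_\pm=4e^{-2\phi}\big(\phi_{u\bar u}\pm|\phi_{uu}-\phi_u^2-E+V|\big).
\end{equation}
We call $h$ admissible if $|\beta_\pm|<1$ everywhere; a large multiple of any
$h$ is admissible. Then (\ref{end}) is non degenerate and the leaves
$s={\rm const}$ are strictly convex. Near the marked points $B=0$, and the rays
above them are singular with cone angles $2\pi\lambda_j$. We call this space
the {\it end} of $Z$. Its boundary at infinity is $Z$, and its developing map
depends continuously on $Z$ and $h$. Two admissible metrics give ends which
coincide outside compact sets.

\bigskip\noindent{\it Cone manifolds.}
By a cone manifold $M$ we mean a complete oriented hyperbolic cone
$3$-manifold without boundary, with cone angles at most $\pi$; $M^\circ$ is its
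smooth part. The singular set is a geodesic graph. The link of a vertex is a
spherical turnover, i.e.\ the double of a spherical triangle. We use three
facts.
\begin{itemize}
\item[(F1)] $M$ has curvature $\ge-1$ in the sense of Alexandrov
\cite[\S3]{BLP}. So a ball of radius $R$ has volume at most $\omega(R)$, the
volume of a ball of radius $R$ in $\mathbb H^3$.
\item[(F2)] Let $(M_i,p_i)$ be cone manifolds in which $p_i$ is the centre of
an embedded smooth ball of fixed radius. Then a subsequence converges
geometrically to a cone manifold $(M_*,p_*)$ \cite[\S3]{BLP}. That is, for all
$R,\epsilon$ and large $i$, there is a $(1+\epsilon)$-bi-Lipschitz embedding of
$B(p_*,R)$ in $M_i$ which respects the singular sets, sends $p_*$ within
$\epsilon$ of $p_i$, and covers $B(p_i,(1-\epsilon)R)$.
\item[(F3)] Suppose that all cone angles are less than $\pi$ and that $M$
contains disjoint copies of the far parts of some ends. Then it contains
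disjoint copies of these ends in full, for any choice of admissible metrics.
This is proved in Appendix 2.
\end{itemize}

\bigskip\noindent{\it Fillings.}
We first describe an inner piece $N$.

In the elliptic case let $T_L$ be the double of the spherical or hyperbolic
triangle with angles $\pi\lambda_0,\pi\lambda_x,\pi\lambda_\nu$. If it is
spherical, $N_L$ is the germ of a vertex with link $T_L$. If it is hyperbolic,
$N_L$ is the end of the projective structure of $T_L$. We define $N_R$ in the
same way from $\lambda_1,\lambda_\infty,\lambda_\nu$, and $N=N_L\sqcup N_R$. The
smooth parts have fundamental groups $\Gamma_L$ and $\Gamma_R$.

In the hyperbolic case take two hyperbolic disks with geodesic boundary of
length $\ell$, one with cone angles $2\pi\lambda_0,2\pi\lambda_x$ and one with
$2\pi\lambda_1,2\pi\lambda_\infty$. For $\im t\ge0$ glue them with twist
$\re t$, inserting a flat cylinder of circumference $\ell$ and height $\im t$.
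This is the grafted projective structure $\Gr(t)$, which depends continuously on
$t$ \cite{McM}. Its holonomy $\rho^t$ is fixed on $\Gamma_L$, and on $\Gamma_R$
it is conjugated by the translation of complex length $t$ along the axis of
$\gamma$. This defines $\rho^t$ for all complex $t$. For $\im t\le0$ the mirror
image of $\Gr(\bar t)$ has holonomy $\rho^t$, and we let $N=N_t$ be its end.

A {\it filling} of $Z$ is a connected cone manifold $M$ which contains disjoint
copies of the end of $Z$ (the outer end) and of $N$, with relatively compact
complement, and such that:
\begin{itemize}
\item[(i)] the outer end induces an isomorphism $\Gamma\to\pi_1(M^\circ)$, under
which the components of $N$ induce, up to conjugation, the inclusions of
$\Gamma_L$ and $\Gamma_R$ (elliptic case) or the identity (hyperbolic case);
\item[(ii)] the singular set consists of four edges joining the rays of the
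outer end to the corresponding rays or vertices of $N$ and, in the elliptic
case, a fifth edge of angle $2\pi\lambda_\nu$ joining $N_L$ to $N_R$.
\end{itemize}
We call a point of $\Sigma^\times$ {\it good} if it has a filling or if, in the
hyperbolic case, it equals some $\Gr(t)$.

\bigskip\noindent{\it (a) Good points exist.}
In the hyperbolic case take any $\Gr(t)$. In the elliptic case consider
$T_L\times[0,\infty)$ with metric $dr^2+\sinh^2\!r\,T_L$ if $T_L$ is spherical,
and $T_L\times\mathbb R$ with metric $dr^2+\cosh^2\!r\,T_L$ if it is hyperbolic.
A small round disk about the $\nu$ point at $r=+\infty$ bounds an embedded
half-space orthogonal to the $\nu$ edge. Remove it, do the same for $T_R$, and
glue the two boundaries isometrically. The boundary at $r=+\infty$ is the
connected sum $Z$ of $T_L$ and $T_R$, and by van Kampen's theorem we have a
filling of $Z$.

It remains to check the sign in (\ref{trace}). The local monodromies $M_0,M_x$
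have traces $-2\cos\pi\lambda_0$, $-2\cos\pi\lambda_x$. They are rotations in the
same sense about points at a distance $d$ on the turnover or disk. Hence
\begin{equation}
\tr M_0M_x=2\big(\cos\pi\lambda_0\cos\pi\lambda_x
-\sin\pi\lambda_0\sin\pi\lambda_x\cosh d\big),
\end{equation}
with $\cos d$ in the spherical case. By the law of cosines this is
$-2\cos\pi\lambda_\nu$, so these structures lie on $\Sigma^\times$.

\bigskip
In (b) and (c), $Z_\sigma$ is a continuous family in $\Sigma^\times$ with
holonomy $\rho_\sigma$. In the hyperbolic case we suppose
$\rho_\sigma=\rho^{t_\sigma}$ with $t_\sigma$ continuous and $\im t_\sigma\le0$,
and the inner piece is $N_{t_\sigma}$. Locally in $\sigma$ we identify the
surfaces by diffeomorphisms which preserve $\zeta$ near the marked points, and
we choose the admissible metrics continuously.

\bigskip\noindent{\it (b) If $Z_{\sigma_0}$ has a filling $M$, so has $Z_\sigma$
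for $\sigma$ near $\sigma_0$.}
This is the Ehresmann--Thurston argument \cite{CEG}. Let $D$ be the developing
map of $M^\circ$, with values in the hyperboloid
$\mathbb H^3\subset\mathbb R^{3,1}$. Cover $M$ by its ends, balls around the
vertices, tubes around the rest of the edges, and finitely many smooth balls.
Over each of these sets we define a $\rho_\sigma$-equivariant map which tends to
$D$ as $\sigma\to\sigma_0$.

On the outer end and on $N_{t_\sigma}$ we take the developing maps of the
deformed ends. For each other set, the stabilizer of one lift is trivial, or is
generated by a meridian, or is $\Gamma_L$ or $\Gamma_R$. The traces of the
meridians, $\gamma$ included, do not depend on $\sigma$, and an irreducible
representation of $\Gamma_L$ or $\Gamma_R$ is determined by its three boundary
traces. So there are isometries $A_\sigma\to1$ conjugating $\rho_{\sigma_0}$ to
$\rho_\sigma$ on the stabilizer. We take $A_\sigma D$ on that lift and extend by
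equivariance.

Now average these maps in $\mathbb R^{3,1}$ and project radially to
$\mathbb H^3$. We use a partition of unity which is constant near the vertices
and far out in the ends, and which near an edge depends only on the position
along the edge. Away from the edges the result is a local diffeomorphism, being
$C^1$ close to $D$ on the compact set where the averaging occurs. Near an edge
it has the form $A_\sigma\Psi_\sigma D$, where $\Psi_\sigma$ is $C^1$ close to
the identity and commutes with the rotations about the axis. The pulled back
metric is therefore a cone metric with the same angles, and it is a filling of
$Z_\sigma$.

\bigskip\noindent{\it (c) If $\sigma_i\to\sigma_*$ and each $Z_{\sigma_i}$ has a
filling $M_i$, then $Z_{\sigma_*}$ has a filling.}
By (F3), $M_i$ contains the full ends for our chosen metrics, and these ends
converge. Let $K_i$ be the closure of their complement. The main point is that
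$K_i$ has bounded diameter.

Let $\hat M_i$ be the metric completion of the universal cover of $M_i^\circ$.
It is simply connected. By (i) the local fundamental groups inject in $\Gamma$.
So the link of a point of $\hat M_i$ is a round sphere, or the spherical
suspension of a line, or a union of convex spherical triangles glued along their
sides in the pattern of a tree. These links are CAT(1), the last by the gluing
theorem. By Berestovskii's theorem and the Cartan--Hadamard theorem,
$\hat M_i$ is CAT($-1$) \cite[II.3, II.4, II.11]{BH}. In particular geodesics
are unique and depend continuously on their endpoints. The fixed set of a
meridian is then convex, and so it is a single lifted edge.

Let $\iota_+:S\to M_i$ be the leaf $s=0$ of the outer end. In the hyperbolic
case let $\iota_-$ be the leaf $s=0$ of the inner end. In the elliptic case let
$\iota_-$ map the two disks complementary to a collar of $\gamma$ onto the leaves
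$s=0$, or the vertices, of $N_L$ and $N_R$. It collapses the boundary circles to
the $\nu$ points and projects the collar on the segment of the fifth edge
between them.

By (i), $\iota_\pm$ lift to $\Gamma$-equivariant maps $\hat\iota_\pm$ into
$\hat M_i$. In the elliptic case we use here that the lifts of $N_L,N_R$
stabilized by $\Gamma_L,\Gamma_R$ both meet the edge fixed by $\gamma$.
Likewise the images under $\hat\iota_\pm$ of a lift of the marked point $0$ are
fixed by the same meridian, so they are joined by a segment of an edge.

These two edge segments develop isometrically in $\mathbb H^3$. Their endpoints
are determined by $Z_{\sigma_i}$, $\rho_{\sigma_i}$ and the inner piece, all of
which converge. So their lengths are bounded. The leaves also have bounded
geometry. It follows that the distance between $\hat\iota_+$ and $\hat\iota_-$
is bounded on a fundamental domain, and hence everywhere, uniformly in $i$.

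The geodesic homotopy from $\hat\iota_+$ to $\hat\iota_-$ descends to a homotopy
in $M_i$ whose tracks have bounded length. Let $p$ be a smooth interior point of
$K_i$. Join it to infinity in the outer end by a path which crosses
$\iota_+(S)$ once and misses $\iota_-(S)$. The intersection numbers of this path
with $\iota_+$ and $\iota_-$ differ, so the homotopy passes through $p$. Thus
$K_i$ lies within a bounded distance of $\iota_+(S)$, as claimed.

Apply (F2) with base points in the outer end. By the Arzel\`a--Ascoli theorem the
limit $M_*$ contains the limits of the ends, and by the diameter bound their
complement is relatively compact. Write $M^{\le a}$ for $M$ truncated at $s=a$
in all ends. This truncation does not change $\pi_1(M^\circ)$. For large $i$ the
bi-Lipschitz maps $\varphi_i$ are close to the identity in the coordinates of the
ends on $0\le s\le5$, so
\begin{equation}
\varphi_i(M_*^{\le1})\subset M_i^{\le2}\subset
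\varphi_i(M_*^{\le3})\subset M_i^{\le4}.
\end{equation}
Hence $\varphi_i$ identifies the singular graphs and the fundamental groups of
the smooth parts, respecting the loops in the ends and in the links. The cone
angles are unchanged in the limit. So $M_*$ satisfies (i) and (ii).

\bigskip\noindent{\it (d) A path in $\Sigma^\times$ which starts at a good point
consists of good points.}
In the elliptic case this follows from (b) and (c).

In the hyperbolic case the restrictions of $\rho_\sigma$ to $\Gamma_L$ and
$\Gamma_R$ are irreducible with fixed traces. So $\rho_\sigma=\rho^{t_\sigma}$ up
to conjugation, for a continuous $t_\sigma$ starting from the parameter of the
initial point. Consider the set of $\sigma$ for which either
$\im t_\sigma\ge0$ and $Z_\sigma=\Gr(t_\sigma)$, or $\im t_\sigma\le0$ and
$Z_\sigma$ has a filling with inner piece $N_{t_\sigma}$. It is closed, by (c)
and the continuity of $\Gr$.

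For real $t$ the two alternatives are equivalent. Indeed $\Gr(t)$ is then a
hyperbolic cone surface $Y$, and $Y\times\mathbb R$ with metric
$dr^2+\cosh^2\!r\,Y$ is a filling. Conversely, the holonomy of any filling
preserves a plane and its two sides. The signed distance from this plane is then
a well defined function on $M$, with unit gradient tangent to the edges. By
completeness its gradient flow exhibits $M$ as such a warped product. The inner
end shows that the base is $Y$.

Finally, two nearby projective structures with the same holonomy are isomorphic
\cite{He}: the composition of one developing map with the local inverse of the
other is a well defined isomorphism, which extends over the marked points. So
the first alternative is open within $\im t_\sigma\ge0$. The second is open
within $\im t_\sigma\le0$ by (b). The set is therefore open, and it is the whole
path.

\bigskip\noindent{\it (e) Let $k=\lambda_\nu+2n$ with $n\ne0$. Good points do not
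accumulate at $(q,E)=(0,k^2)$.}
Note that $|\re k|>3/2$. We show first that a filling would violate (F1).

The sphere $S$ is the cylinder $0\le\im u\le\pi\im\tau/2$, $u\sim u+\pi$, with
its boundary circles folded. Put $v=\im u-\pi\im\tau/4$. As $q\to0$, $V$ tends to
zero for bounded $v$. It stays bounded outside fixed small disks about the four
poles, and in these disks the equation converges.

Take $\phi=\phi_0+\chi(v)$. Here $\phi_0$ is supported in the disks and equals
$\log|d\zeta/du|$ near their centres, with fixed cutoffs. Fix $r_0>0$. Let
$\chi\ge\log2|k|+r_0$, with equality on a long interval $|v|\le L$, and let
$\chi$ be a large constant for large $|v|$. We can take $\chi'$ and $\chi''$ as
small as we like, with $\chi$ independent of $q$. Where $\chi$ is the large
constant, $\beta_\pm$ are small. Elsewhere (\ref{beta}) gives
$|\beta_\pm|\le e^{-2r_0}$ up to an arbitrarily small error. So the metric is
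admissible for $(q,E)$ near $(0,k^2)$, and by (F3) its end embeds in the filling.

In the limit $\zeta=e^{2iku}$. The part $|v|<L$ of the end converges to the
region $r\ge r_0$ of
\begin{equation}
dr^2+\sinh^2\!r\,d\vartheta^2+\cosh^2\!r\,d\xi^2,\qquad \xi+i\vartheta=2iku,
\end{equation}
modulo $u\to u+\pi$. This identification shifts $\vartheta$ by $2\pi\re k$. So
for $L$ large the set
\begin{equation}
r>r_0,\qquad0<\vartheta<3\pi,\qquad\cosh r\cosh\xi<\cosh1
\end{equation}
is embedded. As $r_0\to0$ its volume tends to $\frac32\omega(1)$, while it lies
in a ball of radius $1+O(r_0)$. This contradicts (F1).

Suppose next that points $\Gr(t_i)$ tend to $(0,k^2)$. The point $\Gr(t)$ of
$\Sigma^\times$ is periodic in $\re t$, so $\im t_i\to\infty$. The modulus of the
grafting cylinder then diverges. Hence the cylinder contains a round annulus
$r_i<|z|<r_i'$, separating $0,x$ from $1,\infty$, with $r_i'/r_i\to\infty$.
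Rescale $z$ by $(r_ir_i')^{1/2}$. By (\ref{heun}) and (\ref{EC}) the equation
tends to $y''+(1-k^2)y/4z^2=0$. For the ratio $\zeta$ of the two eigensolutions
of $M_\gamma$ we get $\oint d\zeta/\zeta\to\pm2\pi ik$. On the grafting cylinder
this integral is $\pm\ell$, which is real. This contradicts $\re k\neq0$.

\bigskip
We can now conclude. Take a good point, given by (a), and any $r<1$ larger than
its $|q|$. Let $\Sigma'$ be an irreducible component of $\Sigma\cap\{|q|<r\}$
through it. By section \ref{floquet}, $\Sigma'$ is a finite branched covering of
the disk. It remains path connected when the fibre over $q=0$ is removed, so by
(d) all its points with $q\neq0$ are good. By (e) its only point over $q=0$ is
$E=\lambda_\nu^2$, which is a simple zero of $F(0,\cdot)$. So the covering has
degree one. It is the graph of the principal solution, which is thus holomorphic
in $|q|<r$ for every $r<1$.

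The remaining parameter values in (I) are limits of those just treated. For given
$r$, one circle $|E|=R$ of section \ref{floquet} serves for all nearby
parameters. So the principal solutions are uniformly bounded in $|q|<r$. By
Montel's theorem a subsequence converges to a holomorphic solution of $F=0$ with
$E(0)=\lambda_\nu^2$, which is the principal one. This proves the holomorphy in
(I).

For $g_0=g_x=g_1=0$, $V$ is a translate of $g_\infty\wp$ up to a constant which
is holomorphic in $q$. So the Lam\'e accessory parameter, which defines the
classical one point block on the torus, is also holomorphic in $|q|<1$ for
$-1/4\le g_\infty\le0$ and real $\lambda_\nu^2\le1/4$.

\section{Singularities of the accessory parameter}\label{singular}

\noindent{\it The point $x=1$.}
Under the hypotheses of (I) we have shown that $R_x\ge1$. Suppose $R_x>1$. Let
$X,Y,W$ be the traces along $\gamma$ and along suitable loops enclosing $x,1$ and
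$0,1$. When $x$ turns around $1$, $\gamma$ undergoes a Dehn twist and $X$ becomes
$X'$. The Fricke relations \cite{J} read
\begin{equation}
X+X'+YW=c_1,\qquad X^2+Y^2+W^2+XYW=c_1X+c_2Y+c_3W+c_4,
\end{equation}
with $c_1,\dots,c_4$ depending only on the $\delta_j$. Since $C$ is single valued
near $1$, we have $X=X'=-2\cos\pi\lambda_\nu$. This leaves finitely many values
for $(Y,W)$. So all the traces are independent of $x$.

If the monodromy is reducible, there is a solution
$P(z)\prod(z-z_j)^{(1\pm\lambda_j)/2}$, with $P$ a polynomial and $z_j=0,x,1$. Its
exponent at infinity gives $2+2\deg P=\sum_j\pm\lambda_j$. This forces all
$\lambda_j=1/2$ and $\psi$ constant, so that $E=\lambda_\nu^2=0$. That is the
exception in (I).

Otherwise there is a basis $y_1,y_2$, locally holomorphic in $x$, with constant
monodromy. The function
\begin{equation}
\frac{y_1\partial_xy_2-y_2\partial_xy_1}{y_1y_2'-y_2y_1'}
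\end{equation}
is then single valued in $z$. By the local exponents it tends to $0$ at $z=0,1$
and to $-1$ at $z=x$, and it is $o(z^2)$ at infinity. It is thus a non zero
polynomial of degree at most one with two zeros, which is absurd. This completes
the proof of (I).

\bigskip\noindent{\it The threshold $3/16$.}
If all $g_j$ equal $g$, then $V$ has period $\pi/2$. The substitution $u\to2u$
shows that $E/4$ is the principal solution of the Lam\'e problem
$g_\infty=g$, $g_0=g_x=g_1=0$, with exponent $\lambda_\nu/2$ and the same $q$. So
it suffices to show that for real $\lambda^2<1$ the principal Lam\'e solution
$E_g(q)$ with exponent $\lambda$ is not holomorphic in the unit disk when $g>0$ is
small. Suppose that it is, for a sequence $g\to0^+$.

Put $q=e^{-g/\alpha}$ with $\re\alpha>0$. Then
\begin{equation}
V_{\pm n}=-\frac{2ng}{\sinh(ng/\alpha)}\ \longrightarrow\ -2\alpha,
\end{equation}
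and $|V_{\pm n}|\le2A$ whenever $|q|\le e^{-g/A}$, i.e.\ $\re(1/\alpha)\ge1/A$.
Normalize $\sum|c_n|=1$ in (\ref{matrix}). Then
\begin{equation}\label{cn}
|c_n|\le\frac{2A}{|(\lambda+2n)^2-E|},\qquad
1\le2A\sum_n\frac1{|(\lambda+2n)^2-E|}.
\end{equation}
The last sum is $O(R^{-1/2}\log R)$ on suitable large circles $|E|=R$. So $E_g$
cannot cross one such circle, chosen independently of $g$. Hence a subsequence of
$E_g(e^{-g/\alpha})-2\alpha$ converges to a function $e(\alpha)$ holomorphic in
$\re\alpha>0$. The same inequality shows that $e(\alpha)\to\lambda^2$ as
$\alpha\to0^+$.

By (\ref{cn}) we can pass to the limit in $\ell^1$ in (\ref{matrix}). We obtain
$((\lambda+2n)^2-e)c_n=2\alpha\sum_lc_l$. The level $\lambda^2$ is simple, so
$\sum c_l\neq0$ for small $\alpha$. Therefore
\begin{equation}
2\alpha\,\Phi(e(\alpha))=1,\qquad
\Phi(k^2)=\sum_n\frac1{(\lambda+2n)^2-k^2}
=\frac{\pi}{2k}\,\frac{\sin\pi k}{\cos\pi k-\cos\pi\lambda},
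\end{equation}
and by analytic continuation this holds for all $\re\alpha>0$. The image $\Omega$
of $e(\alpha)$ is then open and relatively closed in $\{\re\Phi>0\}$. It is a
component of that set, and $\Phi$ is injective on it.

For small $\alpha>0$ we have $e(\alpha)<\lambda^2$. So $\Omega$ contains the
half-plane $\re e<\lambda^2$, where each term of $\Phi$ has positive real part.
For $k=1+iv$, $v>0$,
\begin{equation}
\re\Phi=\frac{\pi v\sinh\pi v}{2(1+v^2)(\cosh\pi v+\cos\pi\lambda)}>0 .
\end{equation}
This curve enters the half-plane for large $v$, so it lies in $\Omega$. It ends at
$e=1$, where $\Phi=0$ and $\Phi'>0$. Hence $\Omega$ also contains a small real
interval to the right of $1$. There $\Phi$ takes every small positive value, and
it takes the same values as $e\to-\infty$. This contradicts injectivity and proves
the first part of (II).

\bigskip\noindent{\it The first resonance.}
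For non integer $k$, second order perturbation theory in (\ref{matrix}) gives for
the solution issuing from $k^2$
\begin{equation}\label{firstorder}
E=k^2-\frac{8a_1b_1}{1-k^2}\,q+O(q^2).
\end{equation}
Through (\ref{EC}) this reproduces the value of $C'(0)$ in \cite{M}. Now let
$\lambda_\nu=1-\epsilon$. At $q=\epsilon=0$, $F$ has a double zero at $E=1$. By the
Weierstrass preparation theorem the two nearby zeros have a discriminant
$\mathcal D=(E_+-E_-)^2$ holomorphic in $(q,\epsilon)$. Using (\ref{firstorder})
with $k=1\pm\epsilon$ we find
\begin{equation}
\mathcal D=16\epsilon^2+64a_1b_1q+O(|q|^2+|q\epsilon|).
\end{equation}
If $a_1b_1\ne0$, then $\mathcal D$ has exactly one zero in a fixed small disk. It
is simple and lies at $q_*=-\epsilon^2(1+O(\epsilon))/4a_1b_1$. It is a square
root branch point of the principal solution, and the only singularity in that
disk. Since $a_1b_1=-16(\delta_x-\delta_0)(\delta_\infty-\delta_1)$ and
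$\delta_\nu=\epsilon/2-\epsilon^2/4$, we obtain (\ref{xstar}). For small
$\epsilon$ we have $m=|\epsilon|$, so the order $m^2$ in (\ref{bound}) cannot be
improved.

\section{Conclusion and open problems}\label{conclusion}

The questions raised in \cite{M} have the following answers. The trace condition
can always be solved, and the solution is never unique. Nevertheless, in the range
of (I) the principal solution is holomorphic on the whole Teichm\"uller space,
and the series in $x$ has radius $1$. The radius is not $1$ for all elliptic
monodromies, as (\ref{xstar}) shows.

We have not determined the exact set of parameters for which $R_x=1$ or
$R_q\geq1$. In particular the condition $\delta_\nu\ge3/16$ comes from the use of
cone angles at most $\pi$, and we do not claim that it is optimal. Hyperbolic
external dimensions $\delta_j>1/4$ are not covered by (I). It would be
interesting to extend section \ref{geometric} to more points and to higher genus.
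Finally, our statements concern the block defined by the monodromy problem.
Whether the quantum block exponentiates to it throughout $|q|<1$ is a separate
question.

\section*{Appendix 1}

We derive (\ref{hill})--(\ref{EC}). With $p=z(z-x)(z-1)$ we have
$(dz/du)^2=4\theta_3^4p$, and the equation becomes
\begin{equation}
\psi''+\theta_3^4\Big[4pQ+p''-\frac{3p'^2}{4p}\Big]\psi=0 .
\end{equation}
By partial fractions the bracket equals
\begin{equation}
\frac{1+x}4-4(C+\delta_0+\delta_x-\delta_1)+4x(2\delta_x-\delta_\infty)-U,
\end{equation}
\begin{equation}
U=g_\infty z+g_0\frac xz+g_x\frac{x(x-1)}{z-x}+g_1\frac{1-x}{z-1}.
\end{equation}
The functions $x/z$, $\;x+x(x-1)/(z-x)$ and $1+(1-x)/(z-1)$ are the translates of
$z(u)$ by $\pi\tau/2$, $(\pi+\pi\tau)/2$ and $\pi/2$. The Fourier series of
${\rm sn}^2$ gives
\begin{equation}
\theta_3^4z=4\sum_{n\ge1}\frac{nq^n}{1-q^{2n}}\,(2-w^n-w^{-n}),
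\qquad|q|<|w|<|q|^{-1}.
\end{equation}
The three translates follow by $w\to w/q$, $w\to-w/q$ and $w\to-w$. The non
constant terms of $\theta_3^4U$ give (\ref{Vn}). The constant terms give
(\ref{EC}), on using $g_j=3/4-4\delta_j$.

\section*{Appendix 2}

We prove (F3). Write the disjoint union of the ends as $S'\times[0,\infty)$. Since
$|\beta_\pm|<1$, the metric (\ref{end}) extends slightly to negative $s$. By
hypothesis $S'\times(a,\infty)$ embeds in $M$ for large $a$, and the set of such
$a$ is closed. It suffices to show that an embedding for some $a\ge0$ extends a
little further.

By completeness it extends continuously to the leaf $s=a$. Let $y$ be a point of
this leaf and $p$ its image. By strict convexity, the region $s>a$ contains an open
half of a small ball about $y$, and it has more than half of the volume of that
ball.

If $y$ is smooth, the link of $p$ therefore has area at least $2\pi$. An edge of
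angle $2\pi\lambda$ has links of area $4\pi\lambda<2\pi$. A vertex has a link of
area $2\pi(\lambda+\lambda'+\lambda''-1)<\pi$. So $p$ is smooth.

If $y$ lies on a ray of angle $2\pi\lambda$, then $p$ lies on the closure of the
corresponding edge and its link has area at least $2\pi\lambda$. At a vertex of
this edge the area is smaller, because $\lambda'+\lambda''<1$. So $p$ is an
interior point of the edge.

In both cases small balls about $y$ and $p$ are isometric, and the embedding
extends to a local isometry near $y$. The image of the region $s>a$ near $y$ fills
more than half of the ball about $p$. Since that region is embedded, $p$ has no
second preimage in $S'\times[a,\infty)$. The extension is thus injective on
$S'\times[a,\infty)$ and is a local isometry along the compact leaf. Hence it is
injective on $S'\times(a-\epsilon,\infty)$ for some $\epsilon>0$.

\begin{thebibliography}{99}
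\bibitem{ZZ} A.B. Zamolodchikov and Al.B. Zamolodchikov, Nucl. Phys. B477 (1996)
577.
\bibitem{LLNZ} A. Litvinov, S. Lukyanov, N. Nekrasov and A. Zamolodchikov,
{\it Classical conformal blocks and Painlev\'e VI}, JHEP 07 (2014) 144.
\bibitem{AlZ} Al.B. Zamolodchikov, Theor. Math. Phys. 73 (1987) 1088.
\bibitem{M} P. Menotti, {\it Convergence of classical conformal blocks},
arXiv:2512.18666.
\bibitem{DGP} H. Desiraju, P. Ghosal and A. Prokhorov, {\it Proof of Zamolodchikov
conjecture for semi-classical conformal blocks on the torus}, arXiv:2407.05839.
\bibitem{T} K. Takemura, arXiv:math/0112179 and arXiv:math/0311307.
\bibitem{LF} B. Le Floch, arXiv:2602.19425 and arXiv:2606.31953.
\bibitem{K} Y. Kusuki, arXiv:1804.06171 and arXiv:1806.04352.
\bibitem{FK} A.L. Fitzpatrick and J. Kaplan, {\it On the late-time behavior of
Virasoro blocks and a classification of semiclassical saddles}, arXiv:1609.07153.
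\bibitem{BG} M. Beccaria, arXiv:1605.00077; A. Gorsky, A. Milekhin and N. Sopenko,
{\it Bands and gaps in Nekrasov partition function}, arXiv:1712.02936.
\bibitem{McM} C.T. McMullen, {\it Complex earthquakes and Teichm\"uller theory},
J. Amer. Math. Soc. 11 (1998) 283.
\bibitem{KS} L. Keen and C. Series, Topology 32 (1993) 719.
\bibitem{Kra} I. Kra, J. Amer. Math. Soc. 3 (1990) 499.
\bibitem{Ko} S. Kojima, J. Differential Geom. 49 (1998) 469; H. Weiss,
{\it Global rigidity of 3-dimensional cone-manifolds}, arXiv:math/0504117.
\bibitem{BLP} M. Boileau, B. Leeb and J. Porti, {\it Geometrization of
3-dimensional orbifolds}, Ann. of Math. 162 (2005) 195.
\bibitem{LS} S. Moroianu and J.-M. Schlenker, arXiv:math/0603441; C. Lecuire and
J.-M. Schlenker, arXiv:0909.4182; Q. Chen and J.-M. Schlenker, arXiv:1704.07167.
\bibitem{Ep} C.L. Epstein, {\it Envelopes of horospheres and Weingarten surfaces in
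hyperbolic 3-space}, preprint (1984); K. Krasnov and J.-M. Schlenker, Commun. Math.
Phys. 279 (2008) 637.
\bibitem{CEG} R.D. Canary, D.B.A. Epstein and P. Green, {\it Notes on notes of
Thurston}, London Math. Soc. Lecture Note Ser. 111 (1987) 3.
\bibitem{BH} M.R. Bridson and A. Haefliger, {\it Metric spaces of non-positive
curvature}, Springer (1999).
\bibitem{He} D.A. Hejhal, Acta Math. 135 (1975) 1; F. Luo, Invent. Math. 111 (1993)
541.
\bibitem{J} M. Jimbo, Publ. Res. Inst. Math. Sci. 18 (1982) 1137; K. Iwasaki, Proc.
Japan Acad. Ser. A 78 (2002) 131.
\end{thebibliography}
\end{document}
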